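\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\del}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Orders of critical groups of cyclic covers determine the base graph}
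\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
List the orders of the critical groups of all connected regular coverings of a finite graph that have a prime number of sheets. Discard multiplicities, and forget which covering gave which number. We prove that the remaining set of integers determines the graph up to isomorphism, for every connected multigraph of genus at least two without leaves. The proof combines Mahler measures, unlikely intersections in tori, and electrical networks. We also obtain a finite complete invariant: the critical group of the mod $3$ homology covering, with its group action.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is how much the critical groups of its coverings reveal about a finite multigraph $G=(V,E)$, with loops permitted. The {\it critical group} $K(G)$ is the torsion subgroup of the cokernel of the Laplacian matrix. For connected $G$, its order $\kappa(G)$ counts spanning trees. Reiner and Tseng \cite{RT} showed that a regular covering $\tilde G\to G$, encoded by a voltage graph $G_\beta$, gives an exact sequence
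$$
0\to K(G_\beta)\to K(\tilde G)\to K(G)\to 0 ,
$$
which they used to compute critical groups of coverings from the base. We go in the opposite direction, and recover the base from the orders of these groups.

Hanging a tree on $G$ changes none of the groups. We therefore work with {\it core graphs}: connected multigraphs with no vertex of degree one, whose {\it genus} $g=|E|-|V|+1$ is at least two. For a prime $m$, define sets of positive integers
$$
\NN_m(G):=\{\,|K(\tilde G)| : \tilde G\to G \text{ connected, regular, $m$-sheeted}\,\},
\qquad
\NN(G):=\bigcup_{m \text{ prime}}\NN_m(G).
$$

\vskip.1in
\noindent
{\bf Example.}
Join two vertices by two edges. Let $G$ be the result of adding a loop at each vertex, and $G'$ the result of adding two loops at one vertex. These graphs have the same Laplacian matrix, the same matroid and the same lattice of integer flows. However, as computed in Example~\ref{ex},
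$$
\NN_3(G)=\{6,24,54,294,384\},\qquad \NN_3(G')=\{6,24,54,96,150\}.
$$
The number $384$ comes from the octahedron, whose covering of $G$ is worked out in \cite{RT}.
\vskip.1in

Our main result says that any two core graphs can be told apart in this way.

\begin{theorem}\label{main}
Let $G,G'$ be non-isomorphic core graphs, of genera $g\ge g'$. Then for every sufficiently large prime $m$, some element of $\NN_m(G)$ does not belong to $\NN(G')$.

In particular, the set $\NN(G)$ determines the core graph $G$ up to isomorphism, even after finitely many of its elements are removed.
\end{theorem}

It follows that among core graphs with at most $n$ edges, the finite set $\NN_m(G)$ is a complete invariant for each sufficiently large prime $m$. Our proof does not say how large.

The closest earlier results are Torelli theorems for graphs, which start from data with much more structure. The lattice of integer flows, whose discriminant group is $K(G)$ \cite{BHN}, determines a bridgeless graph only up to $2$-isomorphism; see Caporaso and Viviani \cite{CV} and Su and Wagner \cite{SW}. Griffith \cite{Griffith} reaches isomorphism for $2$-edge-connected graphs by adding a theta divisor. Labib and Lei \cite{LL} recover the Laplacian lattice from $L$-functions indexed by the characters of $K(G)$. Rueckriemen \cite{Rue} recovers planar $3$-connected metric graphs from spectra indexed by the characters of $H_1(G,\ZZ)$. In Theorem~\ref{main} the numbers are not indexed by anything, and bridges and Whitney twists are detected. A model in one variable is Fried's theorem \cite{Fried} that a reciprocal polynomial without cyclotomic factors is determined by its sequence of cyclic resultants, applied to knots by Ueki \cite{Ueki}.

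Section~\ref{review} reviews the Laplacian polynomial $\Delta_G$, which governs all abelian coverings, and shows that an element of $\NN(G)$ essentially reveals its number of sheets. Sections~\ref{recover} and~\ref{factors} prove two facts about this polynomial that we need: it determines $G$, and it shares a factor with another such polynomial only in the obvious way.

Section~\ref{towers} treats a single tower of coverings. A surjection $\alpha:H_1(G,\ZZ)\to\ZZ$, reduced modulo $m$, defines a connected cyclic covering $\tilde G_{\alpha,m}$. Using a theorem of Bombieri and Zannier on unlikely intersections, we show that generic towers over different graphs eventually disagree at every level.

\begin{theorem}\label{tower}
Let $G,G'$ be non-isomorphic core graphs. There are finite sets of nonzero classes $F\subset H_1(G,\ZZ)$ and $F'\subset H_1(G',\ZZ)$ with the following property. If the surjections $\alpha,\alpha'$ vanish nowhere on $F,F'$, respectively, then
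$$
|K(\tilde G_{\alpha,m})|=|K(\tilde G'_{\alpha',m})|
$$
holds for only finitely many $m$.
\end{theorem}

To deduce Theorem~\ref{main}, one must find such towers inside unlabelled sets of numbers. Section~\ref{growth} does this through the accumulation points of the set of exponential growth rates.

Section~\ref{three} shows that if a little labelling is kept, three sheets are already enough. Here $\ZZ_3=\ZZ/3\ZZ$, and voltage assignments in $\ZZ_3$ are taken up to switching, that is, as classes in $H^1(G,\ZZ_3)$.

\begin{theorem}\label{triple}
For core graphs $G,G'$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ and $G'$ are isomorphic.
\item[(b)] The critical groups of their mod $3$ homology coverings are isomorphic, compatibly with some isomorphism of the transformation groups $H_1(G,\ZZ_3)\cong H_1(G',\ZZ_3)$.
\item[(c)] Some group isomorphism $\beta\mapsto\beta'$ from $H^1(G,\ZZ_3)$ to $H^1(G',\ZZ_3)$ satisfies $|K(G_\beta)|=|K(G'_{\beta'})|$ for all $\beta\ne0$.
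\end{enumerate}
\end{theorem}

\section{Review of the Laplacian polynomial}\label{review}

Throughout, $G$ is a core graph with oriented edges, and $\Lambda=H_1(G,\ZZ)\subset\ZZ^E$. Primes mark the corresponding objects for $G'$. We write elements of the group algebra $\CC[\Lambda]$ as Laurent polynomials $\sum_z c_zx^z$, and evaluate them at characters of $\Lambda$.

\subsection{Expansion over circuits}

Fix a spanning tree. For an edge $e$ outside it let $z(e)\in\Lambda$ be its fundamental cycle, and put $z(e)=0$ for tree edges. Let $\del$ be the $V\times E$ matrix whose column for $e=(u,v)$ is $u-x^{z(e)}v$. Let $\del^*$ be its transpose with $x^z$ replaced by $x^{-z}$. These are the matrices of \cite{RT} for the universal abelian voltage assignment.

\begin{definition}
The {\it Laplacian polynomial} (cf.\ \cite{SiW}) is $\Delta=\Delta_G:=\det\del\del^*\in\ZZ[\Lambda]$.
\end{definition}

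A {\it circuit} is a connected $2$-regular subgraph. A {\it multicircuit} $S$ is a union of $c(S)\ge0$ vertex-disjoint circuits. Let $\Sigma\subset\Lambda$ be the set of oriented multicircuits; its elements have entries $0,\pm1$. Let $n(S)$ count the spanning subgraphs in which every component has exactly one circuit, and these circuits form $S$. Thus $n(\varnothing)=0$, and $n(S)>0$ otherwise. Forman's theorem \cite{Forman} (see also \cite{Kenyon}) states that
\begin{equation}\label{forman}
\Delta=\sum_S n(S)\prod_{C\subset S}\left(2-x^C-x^{-C}\right),
\end{equation}
where $C$ runs over the circuits of $S$, oriented arbitrarily.

Let $Q$ be the quadratic form $\sum_e z_e^2$ on $\Lambda$, and let $\Lambda^*=\Hom(\Lambda,\ZZ)$. For $\theta\in\Hom(\Lambda,\RR)$, write $\Delta(\theta)$ for the value of $\Delta$ at the character $z\mapsto e^{2\pi i\theta(z)}$.

\begin{proposition}\label{basic}
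\begin{enumerate}
\item[(i)] The support of $\Delta$ is $\Sigma$. Each orientation of $S$ has coefficient $(-1)^{c(S)}w(S)$, where
\begin{equation}\label{weights}
w(S)=\sum_{S_1\supseteq S}2^{c(S_1)-c(S)}\,n(S_1).
\end{equation}
In particular, $w(S)>w(S_1)>0$ whenever $S\subsetneq S_1$.
\item[(ii)] One has $\Delta(\theta)\ge0$, with equality exactly on $\Lambda^*$. The quadratic term of $\Delta(\theta)$ at $0$ is $4\pi^2$ times the adjugate of $Q$, and so is positive definite.
\end{enumerate}
\end{proposition}

\begin{proof}
Everything but the last sentence is immediate from \eqref{forman}, as circuits span $\Lambda$. The quadratic term is $4\pi^2\sum_C n(C)\theta(C)^2$. By the Binet--Cauchy theorem, the adjugate of $Q$ takes at $\theta$ the value $\sum_I\det(\theta,(z_e)_{e\in I})^2$, summed over sets $I$ of $g-1$ edges. The determinant is $\pm\theta(C)$ if $G-I$ is connected with unique circuit $C$, and is $0$ otherwise.
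\end{proof}

\subsection{Abelian coverings}

For a subgroup $L\subset\Lambda$, let $L^\perp$ be the group of unitary characters trivial on $L$. Connected abelian coverings $\tilde G$ with $m$ sheets correspond to subgroups $L$ of index $m$. Over $\CC$, the Laplacian of $\tilde G$ is the direct sum of the specializations of $\del\del^*$ at the characters in $L^\perp$. The matrix-tree theorem thus gives the standard formula
\begin{equation}\label{product}
|K(G_\beta)|=\frac{\kappa(\tilde G)}{\kappa(G)}=\frac1m\prod_{1\ne\chi\in L^\perp}\Delta(\chi).
\end{equation}

\begin{lemma}\label{sheets}
Given $G,G'$, one has $\NN_m(G)\cap\NN(G')\subset\NN_m(G')$ for all sufficiently large primes $m$.
\end{lemma}

\begin{proof}
Let $m$ be an odd prime. Since $\Delta(\chi)=\Delta(\chi^{-1})$, the product in \eqref{product} is the square of a product over the pairs $\{\chi,\chi^{-1}\}$. The latter is Galois invariant, hence rational. So each element of $\NN_m(G)$ is $m\kappa(G)$ times a rational square.

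Suppose that $m\nmid\kappa(G)\kappa(G')$ and that $m$ exceeds all elements of $\NN_2(G')$. Then elements of $\NN_m(G)$ have odd valuation at $m$, while elements of $\NN_{m'}(G')$ have even valuation at $m$ for every prime $m'\neq m$.
\end{proof}

\begin{example}\label{ex}
For the graphs in the Introduction, let $X,Y,Z$ be the expressions $2-x^C-x^{-C}$ for the $2$-cycle and the two loops. Then
$$
\Delta_G=X+2Y+2Z+YZ,\qquad \Delta_{G'}=X+2Y+2Z.
$$
At characters of order $3$, the triple $(X,Y,Z)$ runs through the nonzero elements of $\{0,3\}^3$, and \eqref{product} gives $\kappa(\tilde G)=\frac23\Delta(\chi)^2$.
\end{example}

\section{From the polynomial to the graph}\label{recover}

The goal of this section is the following.

\begin{proposition}\label{reconstruct}
If an isomorphism $\Lambda\to\Lambda'$ carries $\Delta_G$ to $\Delta_{G'}$, then the core graphs $G,G'$ are isomorphic.
\end{proposition}

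\subsection{Resistances between circuits}

For the sake of an induction we allow {\it metric graphs} $\Gamma$. These are connected graphs whose edges have positive lengths, read as electrical resistances. An ordinary graph has all lengths $1$. If each of $X,Y$ is a point or a circuit, let $R(X,Y)=R_\Gamma(X,Y)$ be the effective resistance between them after each is shrunk to a point. It vanishes exactly when they meet.

We use the standard facts about resistance freely \cite{LP}. It obeys the series and parallel laws, and shrinking cannot increase it. It satisfies the triangle inequality, with equality exactly when the middle point lies on all paths between the other two. A network with three terminals is equivalent to a star with three legs. Finally, Kirchhoff's formula reads $R(u,v)=\Psi(\Gamma/uv)/\Psi(\Gamma)$. Here $\Gamma/uv$ has $u$ and $v$ identified, and $\Psi$ sums, over spanning trees, the product of the lengths of the omitted edges.

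\begin{definition}
A {\it match} between metric graphs $\Gamma,\Gamma'$ is a length-preserving bijection between their sets of non-bridge edges that induces a bijection $C\mapsto C'$ on circuits, with $R(C,D)=R(C',D')$ for all circuits $C,D$.
\end{definition}

\begin{lemma}\label{match}
Under the hypothesis of Proposition~\ref{reconstruct}, there is a match between $G$ and $G'$.
\end{lemma}

\begin{proof}
Identify $\Lambda$ with $\Lambda'$. A positive definite form of rank at least two is determined by its adjugate, so $Q=Q'$. We now use the vonorms of Conway and Sloane \cite{CS}. A class $z\in\Lambda/2\Lambda$ is a subgraph with even degrees. The minimum of $Q$ on this class is attained by an Eulerian orientation, and equals
$$
\sum_e\tfrac12\left(1-(-1)^{z_e}\right).
$$
By Fourier inversion, $Q$ therefore determines how many edges $e$ induce each nonzero functional $z\mapsto z_e$ on $\Lambda/2\Lambda$. So there is a bijection of non-bridge edges that induces the identity on $\Lambda/2\Lambda$. It preserves circuits, which are the minimal nonempty subgraphs with even degrees.

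By Proposition~\ref{basic}(i), it also preserves multicircuits and the numbers $w(S)$. The system \eqref{weights} is unitriangular, so it preserves the $n(S)$. Two distinct circuits $C,D$ are disjoint exactly when $C\cup D$ is a multicircuit, and in that case Kirchhoff's formula gives
$$
R(C,D)=n(C\cup D)/\kappa(G/C/D).
$$
The denominator depends only on the matroid of non-bridge edges.
\end{proof}

\subsection{Locating a point}

\begin{lemma}\label{point}
Let $\Gamma$ be a metric graph of positive genus without leaves. Suppose that $x,y$ are points for which $R(C,x)-R(C,y)$ is the same for all circuits $C$. Then this constant is $0$, and some isometry of $\Gamma$ exchanges $x$ and $y$ while mapping every circuit, and every path from $x$ to $y$, onto itself.
\end{lemma}

\begin{proof}
Assume $x\ne y$, and induct on the genus. Some circuit has $R(C,x)\le R(C,y)$. Indeed, either $x$ lies on a circuit, or $x$ is a cut point and a component of $\Gamma-x$ missing $y$ contains a circuit. By symmetry, the constant is $0$.

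Consider a component of $\Gamma-\{x,y\}$. It cannot have two edge-ends at $x$, since some circuit would then contain $x$ but not $y$. Nor can it be attached to $x$ alone, since it would then contain a circuit with $R(C,x)<R(C,y)$. The same holds at $y$. So $\Gamma$ is a parallel union of at least two strands, each having $x$ and $y$ as its only leaves. It suffices to find the required isometry on each strand $A$. If $A$ is a segment, reverse it.

Otherwise let $C$ be a circuit of $A$. Replace $A/C$ by a star with legs $\eta,\lambda,\rho$ leading to $C,x,y$, and replace the other strands by one edge of length $r>0$. Then
$$
0=R_\Gamma(C,x)-R_\Gamma(C,y)=\frac{r(\lambda-\rho)}{\lambda+\rho+r},
$$
so $R_A(C,x)=R_A(C,y)$. Let $A_0$ be the smallest connected subgraph containing all circuits of $A$. Then $A$ is the union of $A_0$ with paths $[x,x_0]$ and $[y,y_0]$, say of lengths $s$ and $t$; these can meet only if $x_0=y_0$. We get $R_{A_0}(C,x_0)-R_{A_0}(C,y_0)=t-s$ for all $C$. By induction $s=t$, and $A_0$ has an isometry of the required kind for $x_0,y_0$, which we take to be the identity if $x_0=y_0$. Extend it to $A$ by exchanging the two paths.
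\end{proof}

\subsection{Matches come from isometries}

An isometry between core graphs is a graph isomorphism, because the vertices are the points at integer distance from a branch point. So Proposition~\ref{reconstruct} follows from Lemma~\ref{match} and the next result.

\begin{proposition}
Given a match between metric graphs $\Gamma,\Gamma'$ of positive genus without leaves, some isometry $\Gamma\to\Gamma'$ carries each circuit $C$ onto $C'$.
\end{proposition}

\begin{proof}
Induct on the genus; genus one is clear. By a {\it block} we mean a maximal subgraph without cut points that contains a circuit. Two circuits lie in the same block exactly when they are linked by a chain of circuits sharing edges, so blocks correspond under the match. Call $\Gamma$ a {\it necklace} if it arises from a circle by replacing $k\ge2$ arcs, having disjoint interiors, with {\it beads} $B_1,\ldots,B_k$. Each bead is a graph of positive genus without cut points, attached at two distinct vertices $u_i,v_i$.

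\vskip.1in
\noindent
{\sf Case 1. There is more than one block.}

Fix a block $B$. For a circuit $C\not\subset B$, all paths from $C$ enter $B$ at a single point $x_C$, and
$$
d_C:=R(C,x_C)=\min_{D\subset B}R(C,D).
$$
For two such circuits, $R(C_1,C_2)\le d_{C_1}+d_{C_2}$ if $x_{C_1}=x_{C_2}$, and $R(C_1,C_2)>d_{C_1}+d_{C_2}$ otherwise. So the match preserves the property that $B$ meets the rest of the graph in just one point.

Choose $B$ with this property. Then $\Gamma$ consists of $B$, a connected graph $A$ without leaves containing all other circuits, and a segment of length $s\ge0$ from $x\in B$ to $y\in A$. The same holds for $\Gamma'$. The match restricts to $A$ and to $B$, so by induction we may identify $A'=A$ and $B'=B$. For all circuits $C\subset A$ and $D\subset B$,
$$
R_A(C,y)+s+R_B(D,x)=R_A(C,y')+s'+R_B(D,x').
$$
Lemma~\ref{point} lets us adjust both identifications so that $y=y'$ and $x=x'$. Then $s=s'$.

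\vskip.1in
\noindent
{\sf Case 2. One of the graphs, say $\Gamma$, is a necklace.}

{\it Step 1: $\Gamma'$ is a necklace with the corresponding beads.} Intersect the mod $2$ cycles of $\Gamma$ with $B_i$. In the resulting space, the cycles of $B_i$ have codimension one. The same is then true for the corresponding subgraph $B_i'$, which is again connected without cut points. So all paths in $\Gamma'$ that meet $B_i'$ only in their two ends have the same pair of ends. As $\Gamma'$ has no cut point, $B_i'$ meets the rest of $\Gamma'$ in exactly these two vertices. Take a circuit $D$ that goes around the necklace $\Gamma$. Then $D'$ contains every edge outside the $B_i'$, and crosses each $B_i'$ between its two attaching vertices. Hence $\Gamma'$ is a necklace with beads $B_i'$, in some order.

{\it Step 2: corresponding beads are isometric.} Let $r_i=R_{B_i}(u_i,v_i)$, and let $T$ be the sum of the $r_i$ and the lengths of the edges outside the beads. The matroids of $B_i$ and $B_i/u_iv_i$ arise from that of $\Gamma$ by deleting and contracting all other edges. So Kirchhoff's formula gives $r_i'=r_i$ and $T'=T$.

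Add to each of $B_i,B_i'$ an edge of length $T-r_i$ between its attaching vertices. These graphs have smaller genus. Every resistance between two of their circuits is also one in $\Gamma$ or $\Gamma'$, obtained by replacing the new edge with a path around the necklace. So they inherit a match. By induction we get an isometry $B_i\to B_i'$ that respects the match on circuits and on paths from $u_i$ to $v_i$. Call the images of these vertices $u_i',v_i'$.

{\it Step 3: the beads are arranged in the same way.} Replace each bead by an arc $J_i$ of length $r_i$, obtaining a circle of circumference $T$. For a circuit $C\subset B_i$ put
$$
\delta_C:=R_{B_i}(C,u_i)-R_{B_i}(C,v_i).
$$
We claim that $|\delta_C|<r_i$. If $u_i\notin C$, then $-\delta_C<r_i$ by the strict triangle inequality in $B_i/C$, since $u_i$ is not a cut point of $B_i$. If $u_i\in C$, then $-\delta_C$ is the resistance from $u_i$ to $v_i$ in $B_i/C$. This is less than $r_i$, because a current from $u_i$ to $v_i$ in $B_i$ uses every edge at $u_i$. The claim follows by symmetry.

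Let $p_C$ be the interior point of $J_i$ at distance $(r_i+\delta_C)/2$ from $u_i$. Define $p_C'\in J_i'$ in the same way for $\Gamma'$. We check that $p_C,p_D$ and $p_C',p_D'$ are at equal distances on their circles. This is clear when $C,D$ lie in the same bead. For $C\subset B_i$ and $D\subset B_j$ with $i\ne j$, replace $B_i/C$ and $B_j/D$ by stars. Let $\eta_C,\eta_D$ be their legs to $C,D$, and let $\rho_1,\rho_2$ be the resistances of the two routes between their centers. Then
$$
R(C,D)=\eta_C+\eta_D+\frac{\rho_1\rho_2}{\rho_1+\rho_2},
$$
with $0/0$ read as $0$. By Step 2, the numbers $\eta_C,\eta_D$ and $\rho_1+\rho_2$ are the same in $\Gamma$ and $\Gamma'$. Hence so is $|\rho_1-\rho_2|$. But this is exactly the difference in length between the two arcs from $p_C$ to $p_D$.

We may therefore identify the two circles so that $p_C=p_C'$ for all $C$. Fix $i$, and cut the circle at a point $p_D$ belonging to another bead. Both $J_i$ and $J_i'$ lie in the remaining interval, which we orient from $u_i$ to $v_i$. If $q,q'$ are their midpoints, then
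$$
q+\delta_C/2=q'\pm\delta_C/2\qquad\text{for all }C\subset B_i,
$$
where the sign records the direction of $J_i'$. If it is $+$, then $u_i=u_i'$ and $v_i=v_i'$. If it is $-$, then $\delta_C$ is constant. By Lemma~\ref{point} it vanishes, so $q=q'$, and we may compose $B_i\to B_i'$ with the isometry from that lemma to reverse the direction. The isometries of the beads and of the circle now fit together, and the result respects the match on all circuits.

\vskip.1in
\noindent
{\sf Case 3. There is one block, and neither graph is a necklace.}

Suppress the vertices of degree two. The edges cannot be split into two sets, each of size at least two, that have only two vertices in common: each set would contain a circuit, and the graph would be a necklace. So each graph either consists of three parallel edges, or is simple and $3$-connected. In such a graph no two edges lie on exactly the same circuits. Hence the match gives a bijection between the edges of the suppressed graphs that preserves lengths and circuits. It is induced by an isomorphism, trivially for three parallel edges, and otherwise by Whitney's theorem \cite{Whitney}.
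\end{proof}

\section{Common factors of Laplacian polynomials}\label{factors}

We will have to factor $\Delta$ after adjoining roots of the variables. By a {\it lattice} we mean a free abelian group $M$ of finite rank, so that $\CC[M]$ is a unique factorization domain. Write $\bar P$ for the Laurent polynomial whose values at unitary characters are conjugate to those of $P$. Note that $\bar\Delta=\Delta$.

\begin{lemma}\label{factor}
Let $M$ be a lattice containing $\Lambda$. Then every irreducible factor of $\Delta$ in $\CC[M]$ vanishes at the trivial character. Moreover, $\Delta$ is either irreducible, or a unit times $P_1\bar P_1$ for non-associate irreducibles $P_1,\bar P_1$.
\end{lemma}

\begin{proof}
The saturation of $\Lambda$ is a direct summand of $M$, so we may assume that $\Lambda$ has finite index. We view Laurent polynomials as functions of $\theta\in\Hom(\Lambda,\RR)$. Let $P$ be the product, with multiplicity, of the irreducible factors of $\Delta$ that vanish at $\theta=0$. Then $\bar P$ is a unit times $P$. After multiplying by a constant and a monomial with exponent in $\frac12M$, we may assume that $P$ is real-valued. Its zeros lie in $\Lambda^*$, whose complement is connected since $g\ge2$. So we may assume that $P\ge0$.

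\vskip.1in
\noindent
{\sf Step 1. $\Delta$ is a product of translates of $P$.}

Let $\Omega\subset\Lambda^*$ be the zero set of $P$, and let $\gamma\in\Omega$. At $\gamma$, the function $P$ vanishes to order at least two and $\Delta$ to order exactly two. So the product of the factors of $\Delta$ vanishing at $\gamma$ divides $P$. Up to a unit this product is $P(\theta-\gamma)$, since $\gamma$ is a period of $\Delta$. This translate has the same exponents as $P$, so it is a constant multiple of $P$. Both are nonnegative with the same maximum, so they are equal. Thus $\Omega$ is the group of periods of $P$. It has some finite index $k$ in $\Lambda^*$.

The $k$ translates of $P$ by $\Lambda^*/\Omega$ divide $\Delta$. They are pairwise coprime, because a common irreducible factor of $P(\theta)$ and $P(\theta+\gamma)$ vanishes at $0$, forcing $\gamma\in\Omega$. Their product $\Pi$ is $\Lambda^*$-periodic, so both $\Pi$ and $\Delta/\Pi$ lie in $\CC[\Lambda]$.

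For a non-bridge edge $e$, consider the functional $z\mapsto z_e$ in $\Lambda^*$. The restriction of $\Pi$ to the line it spans is a nonzero Laurent polynomial in one variable with a double root. So the Newton polytope of $\Pi$ has width at least $2$ with respect to this functional, while that of $\Delta$ has width $2$. These functionals span $\Lambda^*$, so $\Delta/\Pi$ is a monomial, and hence a positive constant. Rescale $P$ so that $\Delta=\Pi$.

\vskip.1in
\noindent
{\sf Step 2. One has $k=1$.}

Suppose $k\ge2$. The exponents of $P$ lie in the dual lattice $\Lambda_1$ of $\Omega$, and $[\Lambda_1:\Lambda]=k$. The Newton polytope of $\Delta$ is $k$ times that of $P$. So each of its vertices $z$ has $z/k\in\Lambda_1$. As $z$ is a nonzero vector with entries $0,\pm1$, the class of $z/k$ has order $k$ and generates $\Lambda_1/\Lambda$. Any two vertices are therefore multiples of each other modulo $k$, and so have the same support.

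Every circuit $C$ lies in the support of a vertex, namely any vertex maximizing the inner product with $C$. So all circuits lie in one multicircuit. They then form a basis $C_1,\ldots,C_g$ of $\Lambda$, in which the Newton polytope of $\Delta$ is $[-1,1]^g$. Comparing the vertices $(1,1,\ldots,1)$ and $(-1,1,\ldots,1)$ gives $k=2$.

The only points of $\Lambda_1$ in $[-\frac12,\frac12]^g$ are now the center and the corners. Thus $P=p_0+B$ and $\Delta=p_0^2-B^2$, where $p_0$ is constant and the real function $B$ changes sign under $\theta_1\mapsto\theta_1+1$. It follows that $\max_{\theta_1}\Delta=p_0^2$, whatever the other coordinates are. But by \eqref{forman}, changing $\theta_2$ from $0$ to $\frac12$ increases $\Delta$ by at least $4n(C_2)>0$. This contradiction shows that $k=1$, so $\Delta=P$.

\vskip.1in
Finally, $\Delta$ vanishes to order two at $0$, so it has at most two irreducible factors. If there are two, their linear terms multiply to a definite form. Then neither linear term is proportional to a real one, so conjugation must exchange the two factors, and they are not associate.
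\end{proof}

For a character $\eta$, let $\Delta^\eta$ be the {\it twist} obtained from $\Delta$ by replacing $x^z$ with $\eta(z)x^z$.

\begin{proposition}\label{rigid}
Embed $\Lambda$ and $\Lambda'$ in one lattice $M$, and let $\eta,\eta'$ be unitary characters of $M$. If $\Delta_G^\eta$ and $\Delta_{G'}^{\eta'}$ have a common irreducible factor in $\CC[M]$, then $\Lambda=\Lambda'$ and $\Delta_{G'}=c\,\Delta_G$ for a constant $c>0$.
\end{proposition}

\begin{proof}
Among unitary characters of $M$, the zeros of $\Delta_G$ form the annihilator $\Lambda^\perp$. Twisting by an element of $\Lambda^\perp$ permutes the irreducible factors of $\Delta_G$. By Lemma~\ref{factor}, each of these factors thus has unitary zero set exactly $\Lambda^\perp$. The common factor gives $\eta^{-1}\Lambda^\perp=\eta'^{-1}\Lambda'^\perp$. Hence $\Lambda=\Lambda'$, and $\eta=\eta'$ on $\Lambda$.

Untwisting, $\Delta_G$ and $\Delta_{G'}$ share an irreducible factor, and therefore also its conjugate. By Lemma~\ref{factor} they differ by a unit. This unit is a positive constant, since both are nonnegative on unitary characters.
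\end{proof}

\section{Towers of cyclic coverings}\label{towers}

\subsection{Two results from number theory}

The first is the Skolem--Mahler--Lech theorem \cite{Lech}: a complex linear recurrence sequence with infinitely many zeros vanishes on an infinite arithmetic progression.

For the second, recall that a {\it torsion coset} in $(\CC^\times)^n$ is a translate of a subtorus by a point of finite order. The following is due to Bombieri and Zannier \cite{BZ}, with the refinement in \cite[Thm.\ 1.6]{BMZ}; see also the account in \cite{ALS}.

\begin{theorem}\label{bz}
Let $P,P'$ be coprime Laurent polynomials in $n$ variables over $\overline\QQ$. Their common zeros that lie on torsion cosets of dimension at most one are contained in finitely many torsion cosets of codimension one.
\end{theorem}

We iterate this, as in the work on sparse polynomials in \cite{FGS,ALS}.

\begin{corollary}\label{cosets}
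For any Laurent polynomials $P,P'$ over $\overline\QQ$, there is a finite family of torsion cosets $W$ such that
\begin{itemize}
\item on each $W$, the restrictions of $P$ and $P'$ are not coprime, and
\item each common zero of $P,P'$ lying on a torsion coset of dimension at most one belongs to some $W$.
\end{itemize}
\end{corollary}

\begin{proof}
Induct on $n$, the case $n=0$ being trivial. If $P,P'$ are not coprime, take the whole torus. Otherwise, translate each coset given by Theorem~\ref{bz} to a subtorus by a torsion point, and apply the inductive hypothesis there.
\end{proof}

\subsection{Proof of Theorem~\ref{tower}}\mbox{}

\vskip.1in
\noindent
{\sf Step 1. The sets $F,F'$.}

Apply Corollary~\ref{cosets} to $\Delta_G$ and $\Delta_{G'}$, viewed as functions on $\Hom(\Lambda\oplus\Lambda',\CC^\times)$. For each resulting coset $W$, let $N_W\subset\Lambda\oplus\Lambda'$ consist of the exponents whose monomials are constant on $W$. These constants are roots of unity, and $M_W=(\Lambda\oplus\Lambda')/N_W$ is a lattice. Let $F$ consist of all differences of distinct elements of $\Sigma$, together with one nonzero element of $N_W\cap\Lambda$ for each $W$ that has one. Define $F'$ likewise.

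Suppose that $\alpha,\alpha'$ vanish nowhere on $F,F'$, and that $\kappa(\tilde G_{\alpha,m})=\kappa(\tilde G'_{\alpha',m})$ for infinitely many $m$. We will show that $G\cong G'$.

\vskip.1in
\noindent
{\sf Step 2. Two multiplicatively dependent roots.}

Let $f(t)$ be obtained from $\Delta_G$ by substituting $t^{\alpha(z)}$ for $x^z$. It satisfies $f(t)=f(t^{-1})$. By Proposition~\ref{basic}(ii), its only root on the unit circle is a double root at $1$. Hence
$$
f(t)=\mu\,(2-t-t^{-1})\prod_{i=1}^d(1-\lambda_it)(1-\lambda_it^{-1}),
\qquad 0<|\lambda_i|<1,\quad\mu>0.
$$
Here $d\ge1$, because $\alpha$ is injective on $\Sigma$ and so $f$ has at least five terms. Formula \eqref{product} becomes (cf.\ \cite{PV})
$$
\kappa(\tilde G_{\alpha,m})=b\,m\,\mu^m\prod_i(1-\lambda_i^m)^2,
$$
with $b>0$ independent of $m$. Comparing with $G'$ as $m\to\infty$ gives first $\mu=\mu'$, then $b=b'$, and then
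\begin{equation}\label{recurrence}
\prod_i(1-\lambda_i^m)^2=\prod_j(1-\lambda_j'^{\,m})^2
\end{equation}
for infinitely many $m$.

Both sides are linear recurrence sequences, so \eqref{recurrence} holds for all $m$ in a progression $r+Nk$, $k\ge0$. Replacing $N$ by a multiple, we may assume that the $\lambda_i^N$ and $\lambda_j'^{\,N}$ generate a torsion-free group $A$. The sequences $(a^k)_{k\ge0}$, for $a\in A$, are linearly independent. So in the Laurent polynomial ring $\CC[A]$,
$$
\prod_i\left(1-\lambda_i^r\,[\lambda_i^N]\right)^2=\prod_j\left(1-\lambda_j'^{\,r}\,[\lambda_j'^{\,N}]\right)^2 .
$$
An irreducible factor of a binomial on the left divides some binomial on the right. Its Newton polytope is a segment parallel to those of both binomials. Thus some root $\lambda=\lambda_i$ and some root $\lambda'=\lambda_j'$ generate a group of rank one.

\vskip.1in
\noindent
{\sf Step 3. Conclusion.}

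The character $\xi(z,z')=\lambda^{\alpha(z)}\lambda'^{\,\alpha'(z')}$ is a common zero of $\Delta_G$ and $\Delta_{G'}$. By Step 2 it lies on a torsion coset of dimension one, and so it belongs to some $W$. Since $|\xi|=1$ on $N_W$, the functional $\alpha$ vanishes on $N_W\cap\Lambda$. By the choice of $F$, this intersection is $0$. Similarly $N_W\cap\Lambda'=0$.

So $\Lambda$ and $\Lambda'$ embed in $M_W$. The restrictions of $\Delta_G,\Delta_{G'}$ to $W$ are twists of these polynomials by unitary characters, which we extend to $M_W$. They are not coprime. By Proposition~\ref{rigid}, there is an isomorphism $\phi:\Lambda\to\Lambda'$ with $(z,-\phi z)\in N_W$ for all $z$, under which $\Delta_{G'}=c\,\Delta_G$.

Now $|\lambda|^{\alpha(z)}=|\lambda'|^{\alpha'(\phi z)}$ for all $z$. As $\alpha,\alpha'$ are surjective, this forces $\alpha'\phi=\pm\alpha$. Hence $\mu'=c\mu$, and so $c=1$. Proposition~\ref{reconstruct} gives $G\cong G'$. \qed

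\section{Growth rates and the main theorem}\label{growth}

\subsection{The set of growth rates}

Let $\LL$ be the set of subgroups $L\subset\Lambda$ such that $\Lambda/L$ is torsion-free of rank $d(L)\ge1$. Define
$$
h(L):=\int_{L^\perp}\log\Delta\quad\text{for }L\in\LL,
\qquad
h(L):=\frac1m\sum_{1\ne\chi\in L^\perp}\log\Delta(\chi)\quad\text{for $L$ of prime index $m$},
$$
where the integral uses Haar probability measure. Say that $L_n\to L$ if the indicator functions converge pointwise on $\Lambda$. As $L$ is finitely generated, this implies $L\subset L_n$ for large $n$.

The next lemma is an easy case of the limit theorems for Mahler measures of Boyd and Lawton \cite{Boyd,Lawton} and of Lind, Schmidt and Verbitskiy \cite{LSV}. The compactness it yields was proved for general polynomials by Smyth \cite{Smyth}.

\begin{lemma}\label{limit}
Let $(L_n)$ be a sequence in $\LL$, or a sequence of subgroups whose indices are primes tending to infinity. Then it has a convergent subsequence. If $L_n\to L$, then $L\in\LL$ and $h(L_n)\to h(L)$.
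\end{lemma}

\begin{proof}
A diagonal argument gives a convergent subsequence. The limit $L$ is a proper subgroup. If $kz\in L$ with $k\ge1$, then $z\in L_n$ for large $n$, so $L\in\LL$. The Haar measures of the $L_n^\perp$ converge weakly to that of $L^\perp$, since their Fourier coefficients converge.

It remains to control the singularity of $\log\Delta$. Fix a basis $z_1,\ldots,z_g$ of $\Lambda$. Proposition~\ref{basic}(ii) gives $c>0$ with $\Delta(\chi)\ge c\,|1-\chi(z_j)|^2$ for all $j$ and all unitary $\chi$. For each $n$, choose $z_j\notin L_n$. The map $\chi\mapsto\chi(z_j)$ either carries Haar measure on $L_n^\perp$ to Haar measure on the circle, or is a bijection onto the $m$-th roots of unity. In both cases, the integral of $|\log\Delta|$ over $\{\chi\in L_n^\perp:0<\Delta(\chi)<\epsilon\}$ is $O(\epsilon^{1/2}\log(1/\epsilon))$, uniformly in $n$. The same bound holds for $L$, and the mass of the trivial character tends to $0$.
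\end{proof}

The feature special to Laplacians is strict monotonicity. It comes from the expansion in return probabilities that Lyons \cite{Lyons} used for tree entropy.

\begin{lemma}\label{monotone}
If $L\subsetneq L_1$ both lie in $\LL$, then $h(L)>h(L_1)$.
\end{lemma}

\begin{proof}
Write $\del\del^*=D(I-P)$, where $D$ is the diagonal matrix of degrees. The trace of $P^k$ is the sum, over closed walks of length $k$, of the probability of the walk for simple random walk times $x^z$, where $z$ is its homology class. At a unitary character the eigenvalues $\nu$ of $P$ lie in $[-1,1]$. So for $0<s<1$,
$$
\log\det(I-sP)=-\sum_{k\ge1}\frac{s^k}{k}\operatorname{tr}P^k .
$$
Integrate over $L^\perp$ and let $s\to1$. Dominated convergence applies on the left, since $(1-\nu)/2\le1-s\nu\le2$. Monotone convergence applies on the right. We obtain
$$
h(L)=\log\det D-\sum_{z\in L}p(z),
$$
where $p(z)$ sums probability divided by length over the nonempty closed walks in the class $z$. Every class contains such a walk, so $p(z)>0$.
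\end{proof}

For $j\ge1$, put $\MM_j(G):=\{h(L):L\in\LL,\ d(L)\ge j\}$. Thus $\MM_g(G)=\{h(0)\}$, and $\MM_j(G)$ is empty for $j>g$.

\begin{proposition}\label{derived}
\begin{enumerate}
\item[(i)] The set $\MM_j(G)$ is compact, and its set of accumulation points is $\MM_{j+1}(G)$.
\item[(ii)] The values $h(\ker\alpha)$, for surjections $\alpha:\Lambda\to\ZZ$, are dense in $\MM_1(G)$.
\item[(iii)] Given a finite set $F\subset\Lambda\setminus\{0\}$, every $L\in\LL$ with $h(L)$ close enough to $h(0)$ is disjoint from $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $L_n\to L$ in $\LL$, then $L\subset L_n$ for large $n$, so $d(L)\ge d(L_n)$. The inequality is strict unless $L_n=L$. With Lemma~\ref{limit}, this shows that $\MM_j(G)$ is compact and accumulates only in $\MM_{j+1}(G)$.

Conversely, let $d(L)\ge2$. Let $L_n/L$ be generated by primitive vectors of $\Lambda/L$ tending to infinity. Then $d(L_n)=d(L)-1$ and $L_n\to L$, while $h(L_n)\neq h(L)$ by Lemma~\ref{monotone}. This completes (i), and repeating it proves (ii).

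For (iii), the $L\in\LL$ that meet $F$ form a compact set not containing $0$. By the two lemmas, $h$ attains a maximum on this set (if it is nonempty), and this maximum is less than $h(0)$.
\end{proof}

\subsection{Proof of the main theorem}

We recall the statement from the Introduction.

\vskip.1in
\noindent
{\bf Theorem~\ref{main}.}
{\it Let $G,G'$ be non-isomorphic core graphs, of genera $g\ge g'$. Then for every sufficiently large prime $m$, some element of $\NN_m(G)$ does not belong to $\NN(G')$.}

\begin{proof}
Suppose not. By Lemma~\ref{sheets}, one has $\NN_m(G)\subset\NN_m(G')$ for all $m$ in an infinite set of primes.

\vskip.1in
\noindent
{\sf Step 1. Comparing growth rates.}

Let $\alpha:\Lambda\to\ZZ$ be surjective. For each such $m$, choose a subgroup $L_m'\subset\Lambda'$ of index $m$ whose covering has $\kappa(\tilde G_{\alpha,m})$ spanning trees. By \eqref{product},
$$
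h'(L_m')=h(\alpha^{-1}(m\ZZ))+\frac1m\log\frac{\kappa(G)}{\kappa(G')}.
$$
By Lemma~\ref{limit}, along a subsequence we have
\begin{equation}\label{partner}
L_m'\to L'\in\LL',\qquad h'(L')=h(\ker\alpha).
\end{equation}
Proposition~\ref{derived} now gives $\MM_1(G)\subset\MM_1(G')$. Taking accumulation points repeatedly, we get $\MM_j(G)\subset\MM_j(G')$ for all $j$. The case $j=g$ shows that $g'=g$ and $h'(0)=h(0)$.

\vskip.1in
\noindent
{\sf Step 2. An isolated growth rate near the top.}

Take $F,F'$ from Theorem~\ref{tower}. By Proposition~\ref{derived}(iii), there is an open interval $U$ around $h(0)$ such that $h(L)\in U$ implies $L\cap F=\varnothing$, and $h'(L')\in U$ implies $L'\cap F'=\varnothing$.

If $\MM_1(G)\cap U$ were contained in $\MM_2(G')$, then taking accumulation points $g-1$ times would put $h(0)$ in the empty set $\MM_{g+1}(G')$. So there is a number $v\in\MM_1(G)\cap U$ outside $\MM_2(G')$. It also lies outside $\MM_2(G)$. Hence $v=h(\ker\alpha)$ for a surjection $\alpha$, which vanishes nowhere on $F$.

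\vskip.1in
\noindent
{\sf Step 3. The matching coverings form a tower.}

Apply Step 1 to this $\alpha$. Since $v\notin\MM_2(G')$, the limit in \eqref{partner} has $d(L')=1$. So $L'=\ker\alpha'$ for a surjection $\alpha'$, which vanishes nowhere on $F'$ because $v\in U$. For large $m$ in the subsequence, $L_m'$ contains $L'$ and has index $m$. Hence $L_m'=\alpha'^{-1}(m\ZZ)$. Thus $\kappa(\tilde G_{\alpha,m})=\kappa(\tilde G'_{\alpha',m})$ for infinitely many $m$, contradicting Theorem~\ref{tower}.
\end{proof}

\begin{remark}
The restriction to a prime number of sheets in the definition of $\NN(G)$ cannot be dropped. On a bouquet of loops, give one loop voltage $1\in\ZZ/m\ZZ$ and the others voltage $0$. The covering has exactly $m$ spanning trees. So if all cyclic coverings were allowed, every bouquet would give the set of all positive integers.
\end{remark}

\section{Voltage groups of order 3}\label{three}

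\subsection{Multicircuits modulo 3}

Reduction modulo $3$ is injective on $\Sigma$. For $z\in\Sigma$, write $w(z)$ for the number \eqref{weights} attached to its underlying multicircuit. In this subsection circuits are oriented, and congruences are modulo $3$.

\begin{lemma}\label{modthree}
\begin{enumerate}
\item[(i)] If circuits $C_1,C_2,C_3$ are not all equal and $C_1+C_2+C_3\equiv0$, then $C_1+C_2+C_3=0$.
\item[(ii)] Circuits $C\ne\pm D$ are vertex-disjoint if and only if $C+D$ and $C-D$ are both congruent to elements of $\Sigma$.
\item[(iii)] A nonzero $z\in\Sigma$ fails to be a circuit if and only if, for some nonzero $t\in\Sigma$, the vectors $z+t$ and $z-t$ are congruent to nonzero elements $z_2,z_3\in\Sigma$ with $w(z_2),w(z_3)\ge w(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1,z_2,z_3\in\Sigma$ have sum $3u$. On each edge, their three entries are either all equal or are $1,0,-1$ in some order. So $u$ is a cycle that agrees with every $z_i$ on the support of $u$. It is therefore a sum of circuits of each $z_i$. This proves (i).

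Now take $z_1=C$ to be a circuit, with $z_2\equiv C+t$ and $z_3\equiv C-t$ for a nonzero $t\in\Sigma$. There are two possibilities.
\begin{itemize}
\item If $u=C$, then $z_2-C$ is an element of $\Sigma$ that is vertex-disjoint from $C$. It is congruent to $t$, so it equals $t$.
\item If $u=0$, then $t$ is nonzero on every edge of $C$. So $C$ or $-C$ is one of the circuits of $t$.
\end{itemize}
This proves the nontrivial direction of (ii).

For (iii), if $z$ is not a circuit, take $t$ to be one of its circuits, with $z_2=z-2t$ and $z_3=z-t$. Conversely, suppose $z=C$ is a circuit. In the first case above, $w(z_2)<w(C)$. In the second, we may assume that $t=C+t_0$ with $t_0$ vertex-disjoint from $C$. Then $z_3=-t_0$ and $z_2=t_0-C$, so either $z_3=0$ or $w(z_2)<w(C)$.
\end{proof}

\subsection{Proof of Theorem~\ref{triple}}

Clearly (a) implies (b).

\vskip.1in
\noindent
{\sf (b) implies (c).}

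Let $H=H_1(G,\ZZ_3)$, let $\hat G$ be the homology covering, and let $J$ be the cokernel of its Laplacian. There is an exact sequence of $\ZZ H$-modules $0\to K(\hat G)\to J\to\ZZ\to0$. A nonzero class $\beta$ gives a character $\chi$ of $H$ of order $3$, which makes $A=\ZZ[e^{2\pi i/3}]$ a $\ZZ H$-module.

The module $J$ is presented by the square matrix $\del\del^*$. Its specialization at $\chi$ has determinant $\Delta(\chi)$, a positive integer. So, working over $\ZZ H$, we have $\Tor_1(J,A)=0$ and $|J\otimes A|=\Delta(\chi)^2$. Also $|\ZZ\otimes A|=3$. The long exact sequence and \eqref{product} give
$$
|K(\hat G)\otimes A|=|\Tor_1(\ZZ,A)|\cdot\frac{\Delta(\chi)^2}{3}=|\Tor_1(\ZZ,A)|\cdot|K(G_\beta)|.
$$
The finite group $\Tor_1(\ZZ,A)$ depends only on $H$ and $\chi$. Hence the module $K(\hat G)$ determines $|K(G_\beta)|$.

\vskip.1in
\noindent
{\sf (c) implies (a).}

The given orders determine $\Delta(\chi)=(3|K(G_\beta)|)^{1/2}$ for all nontrivial characters of $\Lambda/3\Lambda$, and $\Delta(1)=0$. By Fourier inversion, an isomorphism $\Lambda/3\Lambda\to\Lambda'/3\Lambda'$ carries the image of $\Delta_G$ to that of $\Delta_{G'}$. It induces a bijection $\phi:\Sigma\to\Sigma'$ preserving coefficients, with $\phi(-z)=-\phi(z)$. By Lemma~\ref{modthree}, $\phi$ preserves circuits, relations $C=C_1+C_2$ among circuits, and sums of vertex-disjoint circuits.

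Fix a spanning tree of $G$, and let $\Phi:\Lambda\to\Lambda'$ be the linear map agreeing with $\phi$ on fundamental circuits. Suppose that a circuit $C$ has at least two edges outside the tree. Deleting them breaks $C$ into pieces, and a shortest path in the tree between two different pieces meets $C$ only at its ends. This path expresses $C$ as a sum of two circuits, each with fewer edges outside the tree. By induction, $\Phi=\phi$ on all circuits, and hence on $\Sigma$.

Since $\Sigma'$ spans $\Lambda'$ and the ranks agree, $\Phi$ is an isomorphism. It carries $\Delta_G$ to $\Delta_{G'}$, so Proposition~\ref{reconstruct} applies. \qed

\vskip.1in
Reduction modulo $2$ loses the orientations of circuits, and we have not been able to settle that case.

\begin{question}
Is a core graph determined by the orders of the signed graph critical groups $K(G_\pm)$ of \cite{RT}, viewed as a function on the vector space $H^1(G,\ZZ/2\ZZ)$?
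\end{question}

\end{document}
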